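\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\let\eps=\varepsilon
\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\B}{\mathbb{B}}
\newcommand{\pref}[1]{\alpha{\upharpoonright}#1}
\DeclareMathOperator{\KS}{\mathrm{C}}

\title{Normality, automatic complexity,\\ and the weak law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozachinskiy and Shen~\cite{ks} proved that a bit sequence is normal if and only if its prefixes are incompressible in the sense of automatic Kolmogorov complexity. The main work in their proof, as in the proofs of related results, goes into building a code adapted to the block frequencies of a non-normal sequence. We show that this can be avoided. A code with one flag bit and two codeword lengths is enough, and Chebyshev's inequality is the only estimate needed. The proof uses no entropy, no coding theorem and no limit distribution.

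With a longer header in place of the flag, the same decoder gives the quantitative version of the theorem, which characterizes finite-state dimension. One short argument covers aligned and non-aligned blocks, and both the dimension and the strong dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that some block of bits occurs in an infinite sequence a little more often than it should. How can a finite automaton profit from this? We know that it always can: the sequences in which every block has the right frequency, called \emph{normal} since Borel~\cite{borel}, are exactly those that finite automata cannot compress. This follows from the work of Schnorr and Stimm~\cite{schnorr-stimm} and of Dai, Lathrop, Lutz and Mayordomo~\cite{dai}; Becher and Heiber~\cite{becher-heiber} found a direct proof. Kozachinskiy and Shen~\cite{ks} expressed the result in the language of Kolmogorov complexity, with non-deterministic automata as decompressors. Their theorem is the subject of this note.

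The customary answer to our question comes from Shannon's theory. In~\cite{ks} one passes to a subsequence of prefixes along which the block frequencies converge to a non-uniform distribution, and takes the Shannon -- Fano code for this distribution. Then two repairs are needed. The code may waste more than it gains, so the blocks are doubled several times, and entropy inequalities show that the gain grows. Also, blocks of limit frequency zero have to be given codewords.

Our answer is cruder. Take a set $S$ that contains at most a $2^{-d}$ fraction of all strings of some length, and spend one bit per block to say whether the block is in $S$. Every block from $S$ then pays back $d$ bits. So in an incompressible sequence at most a $1/d$ fraction of the blocks can be in $S$. By the weak law of large numbers, the long strings with wrong statistics form such a set, for $d$ as large as we like. Hence an incompressible sequence consists mostly of long blocks with nearly right statistics, and it is normal.

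In Section~\ref{sec:complexity} we recall the definition of automatic complexity and prove the few properties of it that we use. In Section~\ref{sec:normal} we turn the preceding paragraph into a proof of the normality criterion~\cite[Theorem~2]{ks}.\footnote{Numbers of theorems and sections of~\cite{ks} refer to the extended arXiv version.} A reader interested only in this criterion may stop there. Section~\ref{sec:dimension} treats its extension to finite-state dimension~\cite[Theorems~8 and~11]{ks}. Finally, Section~\ref{sec:discussion} compares the arguments with earlier ones and says where their ingredients come from.

\section{Automatic complexity}\label{sec:complexity}

We write $\B=\{0,1\}$, denote the length of a string $x$ by $|x|$ and the size of a set $S$ by $\#S$, and use binary logarithms. The $n$-bit prefix of a sequence $\alpha=a_0a_1a_2\ldots$ is denoted by $\pref{n}$.

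\subsection{Description modes and lower bounds}

By an \emph{automaton} we mean a finite directed graph in which every edge carries a pair of labels from $\B\cup\{\eps\}$, where $\eps$ is the empty string. The edge \emph{reads} its first label and \emph{writes} its second one. A path reads and writes the corresponding concatenations. Paths may begin and end at any vertices.

\begin{definition}[\cite{ks}]
Given an automaton, let $R$ be the set of pairs $(p,x)$ such that some path reads $p$ and writes $x$; we then say that $p$ \emph{describes} $x$. The relation $R$ is an \emph{automatic description mode} (a \emph{mode}, for short) if for some constant $c$ no string describes more than $c$ strings. The \emph{complexity} $\KS_R(x)$ is the length of a shortest description of $x$, or $+\infty$ if there is none.
\end{definition}

For a sequence $\alpha$ and a mode $R$ let
\[
\rho_R(\alpha)=\liminf_{n\to\infty}\frac{\KS_R(\pref{n})}{n}.
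\]
The following observations come from~\cite{ks}.

\begin{proposition}\label{prop:basic}
Let $R$ be a mode with constant $c$.
\begin{description}
\item[\textup{(a)}] For every integer $j\ge0$, at most $c2^j$ strings have complexity $j$, and at most $c2^j$ strings have complexity less than $j$.
\item[\textup{(b)}] If $x_1,\ldots,x_N$ are non-overlapping substrings of $x$, then $\KS_R(x)\ge\sum_i\KS_R(x_i)$.
\item[\textup{(c)}] The $\liminf$ and $\limsup$ of $\KS_R(\pref{n})/n$ stay the same if $n$ runs only over the multiples of a fixed $m\ge1$.
\end{description}
\end{proposition}

\begin{proof}
(a)~There are $2^j$ descriptions of length $j$ and $2^j-1$ shorter ones.

(b)~A path that writes $x$ contains non-overlapping segments that write $x_1,\ldots,x_N$.

(c)~By (b), $\KS_R(\pref{n})$ is non-decreasing in $n$, and the ratio of consecutive multiples of $m$ tends to~$1$.
\end{proof}

\subsection{Describing a block by its place in a list}

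We need only one kind of decoder. It stores several lists of blocks, and a block is specified by the name of a list and a position in that list.

\begin{proposition}\label{prop:lists}
Let $m,h\ge1$ be integers, and let at most $2^h$ non-empty subsets of $\B^m$, called \emph{lists}, be given. Then there is a mode $R$ such that
\[
\KS_R(x_1\ldots x_N)\le\sum_{i=1}^N\bigl(h+\lceil\log\#S_i\rceil\bigr)
\]
whenever $S_1,\ldots,S_N$ are lists and $x_i\in S_i$ for all $i$.
\end{proposition}

\begin{proof}
Give the lists different $h$-bit names, and number the elements of each list $S$ by strings of length $\lceil\log\#S\rceil$. A \emph{codeword} is a name followed by a number. The name determines the length, so the codewords are the leaves of a binary tree. Let the edges of this tree read the corresponding bits and write nothing. Join each leaf to the root by a new chain of $m$ edges that reads nothing and writes the encoded block. The concatenation of the codewords for $x_1,\ldots,x_N$ now describes $x_1\ldots x_N$.

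If the first vertex of a path and the string it reads are known, the only freedom left is how far the path goes along a chain at the end. So no string describes more than $(m+1)V$ strings, where $V$ is the number of vertices.
\end{proof}

\section{Normal sequences as incompressible ones}\label{sec:normal}

The \emph{aligned $k$-blocks} of $\alpha$ are the strings $a_{ki}\ldots a_{ki+k-1}$ for $i=0,1,2,\ldots$

\begin{definition}
A sequence is \emph{normal} if, for all $k\ge 1$ and $w\in\B^k$, the frequency of $w$ among its first $N$ aligned $k$-blocks tends to $2^{-k}$ as $N\to\infty$.
\end{definition}

\begin{theorem}[Kozachinskiy, Shen]\label{th:normal}
A sequence $\alpha$ is normal if and only if $\rho_R(\alpha)\ge1$ for every automatic description mode $R$.
\end{theorem}

\begin{proof}
Let $\alpha$ be normal, let $R$ be a mode with constant $c$, and let $k>d>0$ be integers. By Proposition~\ref{prop:basic}(a), the strings of complexity less than $k-d$ have total limit frequency at most $c2^{-d}$ among the aligned $k$-blocks of $\alpha$. Adding up the complexities of the other blocks and using parts (b) and (c), we get
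\[
\rho_R(\alpha)\ge(1-c2^{-d})\,\frac{k-d}{k}.
\]
Letting $k\to\infty$ and then $d\to\infty$ gives $\rho_R(\alpha)\ge1$.

Conversely, assume that $\rho_R(\alpha)\ge1$ for all $R$. Then $\alpha$ rarely visits a small set of blocks:

\begin{lemma}\label{lem:flag}
Let $1\le d\le m$ be integers, and let $S\subset\B^m$ have at most $2^{m-d}$ elements. If $s_N$ of the first $N$ aligned $m$-blocks of $\alpha$ belong to $S$, then $\limsup_N s_N/N\le1/d$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:flag}]
We may suppose that $S$ is not empty. Apply Proposition~\ref{prop:lists} with $h=1$ to the two lists $S$ and $\B^m$. A block from $S$ costs at most $m+1-d$ bits, and any other block costs $m+1$ bits. So for the resulting mode
\[
mN-o(N)\le\KS_R(\pref{mN})\le(m+1)N-ds_N,
\]
the first inequality being our assumption. Hence $ds_N\le N+o(N)$.
\end{proof}

Fix $w\in\B^k$ and an integer $d\ge1$. Put $t=d^22^d$ and $m=kt$. For $x\in\B^m$ let $f(x)$ be the frequency of $w$ among the $t$ aligned $k$-blocks of $x$. If $x$ is uniformly random, these blocks are independent, so $f(x)$ has mean $2^{-k}$ and variance at most $1/t$. By Chebyshev's inequality the set
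\[
S=\{x\in\B^m\colon |f(x)-2^{-k}|>1/d\}
\]
has probability at most $d^2/t=2^{-d}$, and Lemma~\ref{lem:flag} applies to it.

The frequency of $w$ among the first $tN$ aligned $k$-blocks of $\alpha$ is the average of $f$ over the first $N$ aligned $m$-blocks. It therefore differs from $2^{-k}$ by at most
\[
\frac1d+\frac{s_N}{N}\le\frac2d+o(1).
\]
Appending fewer than $t$ further $k$-blocks changes the frequency by $o(1)$. So all limit points of the frequency of $w$ lie within $2/d$ of $2^{-k}$. Since $d$ was arbitrary, $\alpha$ is normal.
\end{proof}

\begin{remark}
The weak law suffices because the flag costs one bit however long the blocks are. We need $d$ to be large, but we do not need it to be comparable with $m$, so it does not matter how slowly the probability of $S$ decreases.
\end{remark}

\begin{remark}
The encoding in Lemma~\ref{lem:flag} is injective, and a deterministic automaton can perform it by collecting $m$ bits and then emitting their codeword. So the same argument shows that every non-normal sequence is compressed by a lossless finite-state compressor, which is the form of the statement used in~\cite{becher-heiber}.
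\end{remark}

\section{Finite-state dimension}\label{sec:dimension}

\subsection{Block entropies}

Fix a sequence $\alpha$ and a block length $k$, and let $w_i=a_i\ldots a_{i+k-1}$. The entropy of a distribution $Q$ on $\B^k$ is $H(Q)=\sum_yQ(y)\log(1/Q(y))$; sums with weights $Q(y)$ are always taken over the support of $Q$. Let $H^\mathrm{a}_{k,N}$ be the entropy of the empirical distribution of the aligned blocks $w_0,w_k,\ldots,w_{k(N-1)}$, and let $H^\mathrm{na}_{k,N}$ be that of the non-aligned blocks $w_0,w_1,\ldots,w_{N-1}$. Put
\[
H^\mathrm{a}_k=\liminf_{N\to\infty}H^\mathrm{a}_{k,N},\qquad
H^\mathrm{na}_k=\liminf_{N\to\infty}H^\mathrm{na}_{k,N}.
\]
As in~\cite{ks}, we define the \emph{finite-state dimension} of $\alpha$ as $\lim_kH^\mathrm{a}_k/k$; the existence of this limit is a part of the next theorem. With $\limsup_N$ instead of $\liminf_N$ we get the \emph{strong} finite-state dimension. (Both were introduced under these names through gambling~\cite{dai,athreya}; the entropy formulas are from~\cite{bourke,ziv-lempel}.)

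\subsection{Dimension as the best compression ratio}

\begin{theorem}[Kozachinskiy, Shen]\label{th:dimension}
For every sequence $\alpha$,
\[
\inf_R\rho_R(\alpha)
=\lim_k\frac{H^\mathrm{a}_k}{k}=\inf_k\frac{H^\mathrm{a}_k}{k}
=\lim_k\frac{H^\mathrm{na}_k}{k}=\inf_k\frac{H^\mathrm{na}_k}{k}.
\]
The same holds if $\liminf$ is replaced by $\limsup$ in the definitions of $\rho_R$, $H^\mathrm{a}_k$ and $H^\mathrm{na}_k$.
\end{theorem}

\begin{proof}
Let $H_k$ stand for either $H^\mathrm{a}_k$ or $H^\mathrm{na}_k$. It is enough to show that
\[
\limsup_k\frac{H_k}{k}\le\inf_R\rho_R(\alpha)\le\inf_k\frac{H_k}{k}.\tag{$*$}
\]

\emph{The right inequality}. Again we do not adapt the code to a distribution. Regard $k$-blocks as letters, and put two long strings into the same list if they are anagrams of each other. This one decoder is good for all distributions at once.

\begin{lemma}\label{lem:anagrams}
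For every $k$ and every $\delta>0$ there are a mode $R$ and a constant $b$ such that
\[
\KS_R(uy_1\ldots y_n)\le\sum_{i=1}^n\log\frac1{Q(y_i)}+\delta n+b
\]
for every distribution $Q$ on $\B^k$, all $y_1,\ldots,y_n$ in its support, and every string $u$ with $|u|<k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:anagrams}]
Choose $t$ so large that $h=2^k\lceil\log(t+1)\rceil$ satisfies $h+1\le\delta t$, and let $m=kt$. Two $m$-bit strings are \emph{anagrams} if they differ by a permutation of their $t$ aligned $k$-blocks. A class of anagrams is determined by $2^k$ multiplicities between $0$ and $t$, so there are at most $2^h$ classes. Let $R$ be the mode from Proposition~\ref{prop:lists} with these classes as lists.

If $t$ blocks are drawn independently according to $Q$, then all anagrams of $y_1\ldots y_t$ have the same probability $\prod_{i\le t}Q(y_i)$. So their number is at most the inverse of this product, and the codeword for $y_1\ldots y_t$ has length at most $\sum_{i\le t}\log(1/Q(y_i))+\delta t$. Add these bounds over all complete groups of $t$ consecutive blocks. Pad $u$ on the left, and the remaining blocks on the right, to $m$ bits each. These two pieces cost at most $b=2(h+m)$ bits, and removing the padding does not increase complexity by Proposition~\ref{prop:basic}(b).
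\end{proof}

In the aligned case take the empty $u$, the first $N$ aligned blocks, and their empirical distribution $Q$. The sum in the lemma equals $NH(Q)$, so
\[
\KS_R(\pref{kN})\le N(H^\mathrm{a}_{k,N}+\delta)+b.
\]
In the non-aligned case let $N\ge k$, and let $Q$ be the empirical distribution of $w_0,\ldots,w_{N-1}$. For each $r=0,\ldots,k-1$ apply the lemma to $(\pref{r})\,w_rw_{r+k}w_{r+2k}\ldots$, continued as long as the indices are less than $N$. Each of these $k$ strings begins with $\pref{N}$, and together they use every index $i<N$ once. Adding the $k$ inequalities, we get
\[
k\KS_R(\pref{N})\le N(H^\mathrm{na}_{k,N}+\delta)+kb.
\]
In both cases divide by $N$ and take $\liminf$, using Proposition~\ref{prop:basic}(c). This gives $k\rho_R(\alpha)\le H_k+\delta$. As $k$ and $\delta$ were arbitrary, the right inequality in $(*)$ follows.

\emph{The left inequality}. Fix any mode $R$, with constant $c$.

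\begin{lemma}\label{lem:jensen}
For every distribution $Q$ on $\B^k$ we have $H(Q)\le\sum_yQ(y)\KS_R(y)+\log(ck+1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:jensen}]
We may suppose that the right hand side is finite. By concavity of the logarithm,
\[
H(Q)-\sum_yQ(y)\KS_R(y)=\sum_yQ(y)\log\frac{2^{-\KS_R(y)}}{Q(y)}\le\log\sum_{y\in\B^k}2^{-\KS_R(y)}.
\]
For each $j<k$, the strings of complexity $j$ contribute at most $c$ to the last sum, by Proposition~\ref{prop:basic}(a). All other $k$-bit strings together contribute at most $1$.
\end{proof}

For an empirical distribution, the sum in this lemma is the average complexity of the $N$ blocks. By Proposition~\ref{prop:basic}(b) it is at most $\KS_R(\pref{kN})/N$ for aligned blocks. For non-aligned blocks it is at most $k\KS_R(\pref{(N+k)})/N$, since they form $k$ families of non-overlapping substrings of $\pref{(N+k)}$. Both bounds have $\liminf$ equal to $k\rho_R(\alpha)$, so
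\[
H_k\le k\rho_R(\alpha)+\log(ck+1).
\]
Dividing by $k$ and letting $k\to\infty$, we get the left inequality in $(*)$.

All our estimates hold for every $N\ge k$, with a mode that does not depend on $N$. So we may equally well take $\limsup$ in them, which proves the last claim.
\end{proof}

\begin{remark}
The proof of the left inequality works for every non-negative function $F$ in place of $\KS_R$, provided that $F(xy)\ge F(x)+F(y)$ and that $\sum_{y\in\B^k}2^{-F(y)}$ is bounded by a polynomial in $k$. All the functions $\KS_R$ are of this kind. So the infimum over this larger class is the same, and we recover the machine-independent characterization~\cite[Theorem~13]{ks}.
\end{remark}

\section{Discussion}\label{sec:discussion}

The theorems above are not new, and neither are the proofs of the lower bounds for complexity. The counting argument that opens the proof of Theorem~\ref{th:normal} follows~\cite[Section~4.1]{ks}. Lemma~\ref{lem:jensen} is the generalized Kraft inequality argument of Ziv and Lempel~\cite{ziv-lempel}; see also~\cite{alvarez-carton}. The plan of comparing aligned and non-aligned entropies by way of automatic complexity is sketched in~\cite[Section~5.4]{ks}, and an earlier characterization of dimension by decompressors is due to Doty and Moser~\cite{doty-moser}.

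What has changed is the other half, where a compression method has to be produced. The proofs of Becher and Heiber~\cite{becher-heiber}, of Kozachinskiy and Shen~\cite{ks}, and of \'Alvarez and Carton~\cite{alvarez-carton} (for shifts of finite type) extract limit frequencies along a subsequence and build a code from them. Akhil~S~\cite{akhil} builds a gambler in the same way. Shen~\cite{shen2024}, who treats the more general conditional case, replaces the limit distribution by a finite family of Huffman codes and takes the union of their decoders. His proof retains the coding theorem, the doubling of blocks with its entropy inequalities, and an appeal to the uniform continuity of entropy. In Theorem~\ref{th:normal} all these steps are replaced by Lemma~\ref{lem:flag} and Chebyshev's inequality. There is a price: the blocks are very long and the compression is slight. The normality criterion asks for no rate, however, and the best rate is supplied by Theorem~\ref{th:dimension}.

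The ingredients of this proof are classical. A flag bit that distinguishes two fixed-length codes appears in the textbook proof of the source coding theorem~\cite[Section~3.2]{cover-thomas}. There the short codewords go to the typical strings, while here they go to the exceptional ones. A flag is also used in~\cite{ks}, for the blocks of limit frequency zero. Lemma~\ref{lem:flag} is a finite-state counterpart of the Fano-type inequality $H(P)\le m+1-dP(S)$, valid for every distribution $P$ on $\B^m$ when $\#S\le2^{m-d}$. Deducing normality from the rarity of long blocks with wrong statistics is an old method in number theory; see Besicovitch~\cite{besicovitch} and Cassels~\cite{cassels}. Our contribution is the observation that these things together already prove the criterion. We do not know of an earlier proof that proceeds in this way.

The code in Lemma~\ref{lem:anagrams} is the enumerative code of Lynch and Davisson (see~\cite{cover}), and the bound on the number of anagrams is standard in the method of types~\cite[Section~11.1]{cover-thomas}. A similar two-part code is proposed in~\cite[Lemma~19.1]{ks} for the strong dimension. Shen~\cite{shen2024} points out that the argument there is incomplete, because the code depends on the length of the string, and repairs it with the family of codes mentioned above. Lemma~\ref{lem:anagrams} shows that one fixed length is enough. Its bound holds for every $Q$, so all the groups of blocks can be measured against the distribution of the entire prefix, and the bounds simply add up.

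\end{document}
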